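\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\title{Short proofs for the Noether numbers of small groups and the Davenport
constants of the Heisenberg group of order 27}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cziszter, Domokos and Sz\"oll\H osi found the seven Noether numbers that were
missing for the groups of order less than $32$, and showed that the Noether
number of the Heisenberg group of order $27$ exceeds its large Davenport
constant. Short proofs of both results are given. The seven Noether numbers come
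from one construction for the lower bounds and, in six cases, one parity count
for the upper bounds. For the Heisenberg group, the case analysis is replaced by
a closure property of long atoms, which leaves two possibilities for their
support modulo the center.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The Noether number}

Let $G$ be a finite group and $\F$ a field whose characteristic does not divide
$|G|$. For a finite dimensional $G$-module $V$, let $R=S(V)^G$ be the algebra of
invariants in the symmetric algebra of $V$, and $R_+$ its part of positive
degree. A homogeneous element of $R_+\setminus R_+^2$ is \emph{indecomposable}.
The \emph{Noether number} $\beta(G)$ is the largest degree of an indecomposable
invariant, over all $V$. It depends on $\F$ at most through the characteristic
\cite[Corollary~4.2]{knop}, so we take $\F$ algebraically closed.

Cziszter, Domokos and Sz\"oll\H osi \cite{CDS} completed the list of Noether
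numbers for $|G|<32$ by settling seven groups. For five of these they combine
inequalities from \cite{CzD1,CzD2} with a formula of Halter-Koch \cite{HK}. The
other two need a factorization criterion, verified separately for each group. We
use the same subgroups, but prove the required bounds directly, and the two
exceptional groups are covered by one argument.

\subsection{The Davenport constants}

A \emph{sequence} $S=g_1\bdot\ldots\bdot g_n$ over $G$ is a finite multiset of
elements of $G$; we write $|S|=n$, and $g^{[k]}$ for $k$ copies of $g$. It is
\emph{product-one} (in additive notation, \emph{zero-sum}) if its terms multiply
to the identity in some order. An \emph{atom} is a non-empty product-one sequence
that cannot be split into two non-empty product-one sequences. The \emph{large
Davenport constant} $\mathsf D(G)$ is the greatest length of an atom. The
\emph{small Davenport constant} $\mathsf d(G)$ is the greatest length of a
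sequence without a non-empty product-one subsequence.

For abelian groups $\mathsf d(G)+1=\beta(G)=\mathsf D(G)$ (see \cite{schmid}).
Geroldinger and Grynkiewicz \cite{GG} asked whether
$\mathsf d(G)+1\le\beta(G)\le\mathsf D(G)$ in general. The second inequality was
disproved in \cite{CDS}: the Heisenberg group $H_{27}$ has
$\mathsf D(H_{27})=8$, while $\beta(H_{27})=9$ by \cite{Cz}.

The hard part is $\mathsf D(H_{27})\le 8$. The only proof without a computer that
we know of is \cite[Proposition~5.3]{CDS}, which excludes configurations of nine
terms in eight successive steps. Our main simplification concerns this bound. Set
aside two non-commuting terms of an atom of length at least nine, and apply
$\mathsf d(H_{27})\le6$ to the others. This shows that, modulo the center, the
support of the atom contains $-e-f$ whenever it contains independent vectors
$e,f\in\F_3^2$. Its non-zero part is then an affine line or all of
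$\F_3^2\setminus\{0\}$, and in both cases the atom is easily split. The bound
$\mathsf d(H_{27})\le6$ is proved here too, with a single polynomial, by
condensing an argument of Volkmann \cite{V2}.

\subsection{Outline of the paper}

Section~\ref{sec:table} states the two theorems. The first is proved in
Section~\ref{sec:noether}, and Section~\ref{sec:observations} shows that the same
construction yields multiplicity free modules. The second is proved in
Section~\ref{sec:davenport}, which uses only Lemma~\ref{lem:poly} from the
earlier sections. The paper \cite{CDS} also lists the Davenport constants of the
other groups of order less than $32$, obtained from known formulas or by machine,
and compares them with $\beta$. We do not reprove those entries.

\section{Noether numbers and Davenport constants}\label{sec:table}

We write $K=C_2\times C_2$, and $Dih_n$, $Dic_n$ for the dihedral and the
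dicyclic group of order $n$; thus $Q_8=Dic_8$. All semidirect products are
non-abelian. In $C_3\rtimes Dih_8$ the kernel of the action is isomorphic to $K$.

\begin{theorem}[\cite{CDS}]\label{thm:noether}
In every characteristic not dividing $|G|$, the following groups have the Noether
numbers shown in the third column.
\[
\begin{array}{c|c|c||c|c||c|c|c}
\text{\rm GAP} & G & \beta & A & G/A & N & G/N & \deg f\\ \hline
(16,3)  & K\rtimes C_4        & 6 & C_2^3 & C_2 & K        & C_4 & 3\\
(16,4)  & C_4\rtimes C_4      & 7 & K     & K   & C_4      & C_4 & 4\\
(16,12) & Q_8\times C_2       & 7 & K     & K   & Q_8      & C_2 & 6\\
(18,3)  & S_3\times C_3       & 8 & C_3^2 & C_2 & C_3      & C_6 & 3\\
(24,7)  & Dic_{12}\times C_2  & 9 & K     & S_3 & Dic_{12} & C_2 & 8\\
(24,8)  & C_3\rtimes Dih_8    & 9 & K     & S_3 & Dic_{12} & C_2 & 8\\
(24,13) & A_4\times C_2       & 8 & C_2^3 & C_3 & K        & C_6 & 3
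\end{array}
\]
\end{theorem}

The last five columns record the normal subgroups $A$, $N$ and the
$N$-invariant $f$ used in the proof.

\begin{theorem}[\cite{CDS,Cz}]\label{thm:heisenberg}
We have $\mathsf d(H_{27})=6$ and $\mathsf D(H_{27})=8$. In every characteristic
other than $3$ we have $\beta(H_{27})\ge 9>\mathsf D(H_{27})$.
\end{theorem}

\section{Noether numbers}\label{sec:noether}

\subsection{The previously known values}

Theorem~\ref{thm:noether} completes the list for $|G|<32$ because the remaining
groups are covered by the following earlier results, which \cite{CDS} also
quotes.
\begin{itemize}
\item An abelian group of order less than $32$ with invariant factors
$n_1,\dots,n_r$ has $\beta=\mathsf D=1+\sum(n_i-1)$ \cite{olson,emde,schmid}.
\item A non-cyclic group with a cyclic subgroup of index two has
$\beta=\frac12|G|+1$, except that $\beta(Dic_{4n})=2n+2$ for $n>1$
\cite[Theorem~10.3]{CzD2}. This covers $27$ of the $45$ non-abelian groups.
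\item The generalized dihedral groups over $C_4\times C_2$, $C_3\times C_3$,
$C_6\times C_2$ and the group $C_9\rtimes C_3$ have $\beta=6,6,8,11$ \cite{CzD2}.
The groups $A_4$, $C_5\rtimes C_4$ (faithful action), $C_7\rtimes C_3$,
$SL_2(\F_3)$ have $\beta=6,8,9,12$ \cite{CzD1}. The Pauli group of order $16$ and
$S_4$ have $\beta=7,9$ \cite{CzDG}. Finally, $\beta(H_{27})=9$ \cite{Cz}.
\end{itemize}
Of these values, our proofs use only $\beta(C_p)=p$, $\beta(K)=3$ and
$\beta(S_3)=4$.

\subsection{Upper bounds}

We start with the usual Chevalley--Warning argument. Fix a sequence $S$. An
$\F_3$-valued function of its subsequences $U$ is \emph{additive} if it is
obtained by summing a fixed function over the terms of $U$.

\begin{lemma}\label{lem:poly}
Let $P$ be a polynomial of degree less than $|S|$ in additive functions. If
$P(\emptyset)\ne0$, then $P(U)\ne0$ for some non-empty subsequence $U$ of $S$.
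\end{lemma}

\begin{proof}
Encode $U$ by its indicator vector in $\{0,1\}^{|S|}$. Additive functions become
linear forms, so every monomial of $P$ omits a variable. Hence
$\sum_U(-1)^{|U|}P(U)=0$.
\end{proof}

Parts (a) and (c) of the next statement also follow from \cite[Lemma~1.4]{CzD1}
and \cite{HK}. Identity \eqref{eq:move} in its proof is the one used in
\cite[Lemma~3.7]{CDS}.

\begin{proposition}\label{prop:upper}
Let $A$ be a normal subgroup of $G$ and $k=\beta(G/A)$.
\begin{enumerate}
\item[\rm(a)] If $A\cong K$, then $\beta(G)\le 2k+1$.
\item[\rm(b)] If $A\cong C_2^3$ has prime index and $G$ is non-abelian, then
$\beta(G)\le 2k+2$.
\item[\rm(c)] If $A\cong C_3^2$ has index two, then $\beta(G)\le 8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a basis of $A$-eigenvectors of $V$ as variables, and call their characters
\emph{weights}; these lie in the additively written character group
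$\widehat A$. The algebra $I=S(V)^A$ is spanned by the monomials whose weights
form a zero-sum sequence. The transfer $\tau\colon I\to R$,
$\tau(u)=\sum_{g\in G/A}g\cdot u$, is surjective, $R$-linear and preserves
degrees. So we must show $\tau(w)\in R_+^2$ for each monomial $w\in I$ whose
degree $n$ exceeds the stated bound.

This holds whenever $w=u_0\cdots u_k$ with $u_i\in I_+$. Indeed, let
$M\subseteq I_+$ be the $G/A$-module generated by the $u_i$. Under the
equivariant algebra map $S(M)\to I$, the element $\tau(w)$ is the image of an
invariant of degree $k+1>\beta(G/A)$. That invariant lies in
$(S(M)^{G/A}_+)^2$, which maps into $R_+^2$.

For (a) and (b), let $O(w)$ be the set of non-zero weights that have odd
multiplicity in $w$. Split off from $w$ the variables of weight zero singly, and
the other variables in pairs of equal weight. There remains an $A$-invariant
monomial with one variable for each element of $O(w)$. Thus $O(w)$ has sum zero,
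and the number of factors from $I_+$ obtained is at least
\begin{equation}\label{eq:count}
\frac n2\quad\text{if }O(w)=\emptyset,\qquad\qquad
\frac{n-|O(w)|}2+1\quad\text{otherwise.}
\end{equation}

(a) Here $|O(w)|\le3$ and $n\ge2k+2$, so \eqref{eq:count} exceeds $k$.

(b) Here $n\ge 2k+3$, so \eqref{eq:count} exceeds $k$ if $|O(w)|\le4$. The
complement of $O(w)$ in $\widehat A\setminus\{0\}$ also has sum zero, so it does
not have size one or two. This leaves $O(w)=\widehat A\setminus\{0\}$. Since $G$
is non-abelian and $G/A$ is cyclic, $G/A$ acts non-trivially on $\widehat A$. It
therefore moves some subgroup $L$ of order four, because every subgroup of order
two is an intersection of two such subgroups. As $|G/A|$ is prime, $gL\ne L$ for
all $g\ne1$ in $G/A$. Write $w=uv$, where $v$ is a product of three variables
whose weights are the non-zero elements of $L$. Then
\begin{equation}\label{eq:move}
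\tau(w)=\tau(u)\tau(v)-\sum_{1\ne g\in G/A}\tau\bigl(u\,(g\cdot v)\bigr).
\end{equation}
In each monomial $w'$ of $u\,(g\cdot v)$ the weights in $L\setminus gL$ have even
multiplicity. So $w'$ falls under the case already settled, and
$\tau(w)\in R_+^2$.

(c) Here $k=2$, and we must split a zero-sum sequence of length at least $9$ over
$\F_3^2$ into three non-empty zero-sum sequences. Let $(\xi(U),\eta(U))$ be the
sum of a subsequence $U$, and put $\delta=(1-\xi^2)(1-\eta^2)$.
Lemma~\ref{lem:poly}, applied to five terms and $\delta$, shows that a zero-sum
sequence of length at least $6$ splits in two. Applied to seven terms and
$\delta\,(1-|U|^2)$, it gives a zero-sum subsequence of length $3$ or $6$. This
subsequence or its complement has length at least $6$, and so splits again.
\end{proof}

\subsection{Lower bounds}

For induced modules, the following lemma gives the case of a cyclic quotient in
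\cite[Theorem~4.3]{CzD2}.

\begin{lemma}\label{lem:lower}
Let $N\triangleleft G$ with $G/N$ cyclic of order $m$, and let $\F z$ be a
one-dimensional $G$-module with kernel $N$. Let $V$ be a $G$-module with an
$N$-module decomposition $V=W\oplus W'$, and let $f\in S(W)^N$ be indecomposable.
Assume that $g\cdot f\in W'S(V)$ for all $g\notin N$. Then $S(V\oplus\F z)^G$
contains an indecomposable invariant of degree $\deg f+m-1$. The assumption holds
for $V=\Ind_N^GW$ and $W'=\sum_{g\notin N}gW$.
\end{lemma}

\begin{proof}
Put $h=\sum_{g\in G/N}g\cdot(fz^{m-1})$. The algebra map
$\varphi\colon S(V\oplus\F z)\to S(W)$ that fixes $W$, kills $W'$ and sends $z$
to $1$ is $N$-equivariant, and $\varphi(h)=f$. Suppose $h=\sum p_jq_j$ with
homogeneous $G$-invariants $p_j,q_j$ of positive degree. We may take them to be
homogeneous in $z$ as well, of degree less than $m$ in $z$. None of
$z,\dots,z^{m-1}$ is invariant, so all $p_j,q_j$ have positive degree in $V$.
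Applying $\varphi$ gives $f\in(S(W)^N_+)^2$, a contradiction.
\end{proof}

We need three classical indecomposable invariants $f\in S(W)^N$.
\begin{itemize}
\item For $N=C_n$ acting faithfully on $W=\F x$, take $f=x^n$.
\item For $N=K$, let $W$ be the sum of the three non-trivial characters and $f$
the product of the three variables. It is indecomposable because there is no
invariant of degree one.
\item Let $N=Dic_{4n}$ act on $W=\F x\oplus\F y$ by
$(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ and $(x,y)\mapsto(y,-x)$, where $\zeta$ has
order $2n$. The invariants are spanned by the polynomials
$(xy)^i(x^{2nj}+(-1)^iy^{2nj})$, so those of degree less than $2n+2$ are
symmetric in $x,y$. Hence $f=xy(x^{2n}-y^{2n})$ is indecomposable.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:noether}]
Let $A$ be the center in $C_4\rtimes C_4$, $Q_8\times C_2$ and
$Dic_{12}\times C_2$, the Sylow $3$-subgroup in $S_3\times C_3$, the kernel of
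the action of $Dih_8$ in $C_3\rtimes Dih_8$, and the centralizer of $K$ in
$K\rtimes C_4$ and in $A_4\times C_2=K\rtimes C_6$. Then $A$ and $G/A$ are as in
the table, and Proposition~\ref{prop:upper} gives the upper bounds.

In $C_3\rtimes Dih_8$, let $N$ be generated by $C_3$ and the rotations of
$Dih_8$. In the other groups let $N$ be the first factor, where
$S_3\times C_3$ is written as $C_3\rtimes C_6$ and $A_4\times C_2$ as
$K\rtimes C_6$. Lemma~\ref{lem:lower} gives $\beta(G)\ge\deg f+|G/N|-1$, which
equals the upper bound in every row.
\end{proof}

\section{Observations}\label{sec:observations}

Three properties of the Noether numbers of small groups are recorded in
\cite{CDS}. Independence of the characteristic is part of
Theorem~\ref{thm:noether}. Strict monotonicity on subgroups and factor groups has
been proved for all finite groups \cite{CzD3}. The third property was checked in
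\cite{CDS} with the help of three individual examples. For our seven groups it
follows from Lemma~\ref{lem:lower}.

\begin{proposition}\label{prop:multfree}
For each group in Theorem~\ref{thm:noether}, the Noether number is attained on a
direct sum of pairwise non-isomorphic irreducible modules.
\end{proposition}

\begin{proof}
As $G/N$ is cyclic, irreducible $G$-modules have multiplicity free restriction to
$N$, by Clifford theory. By Frobenius reciprocity, a non-trivial irreducible
$N$-module thus induces to a multiplicity free $G$-module not containing $\F z$.
This settles the five groups for which $W$ is irreducible.

Otherwise $G=K\rtimes\langle g\rangle$, with $g$ of order $6$ or $4$. Let
$\F x_0$ be a one-dimensional $K$-module whose character is moved by $g$, and put
$x_i=g^i\cdot x_0\in\Ind_K^G\F x_0$. For order $6$, take $V=\Ind_K^G\F x_0$ and
$f=x_0x_1x_2$. For order $4$, let $\F y_0$ afford the non-trivial character of
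$K$ fixed by $g$, put $y_i=g^i\cdot y_0$, and take
$V=\Ind_K^G\F x_0\oplus\Ind_K^G\F y_0$ and $f=x_0x_1y_0$; the two summands have
no character of $K$ in common. In both cases $V\oplus\F z$ is multiplicity free.
Moreover, $g^i\cdot f$ involves a variable not dividing $f$ whenever $g^i\ne1$.
So Lemma~\ref{lem:lower} applies, with $W'$ spanned by the variables not
dividing $f$.
\end{proof}

\begin{remark}
For $A_4\times C_2$ this also repairs Example~3.9 in the arXiv text of
\cite{CDS}. The invariant proposed there is decomposable: in the notation of that
example, $x_1x_2x_3$ is invariant and
\[
\tau(x_1^3x_2^3y_3z)=\tau(x_1^2x_2^2)\,\tau(x_1x_2y_3z)
-x_1x_2x_3\,\tau\bigl((x_1^2+x_2^2)x_3y_3z\bigr).
\]
\end{remark}

\section{Davenport constants}\label{sec:davenport}

\subsection{Product-one sequences over $H_{27}$}

We realize $H_{27}$, the non-abelian group of order $27$ and exponent $3$, as
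$\F_3^2\times\F_3$ with the multiplication
\[
(v,s)(v',s')=(v+v',\,s+s'+\det(v,v')).
\]
Write $g=(\bar g,t(g))$ and say that $g$ lies \emph{over} $\bar g$. The central
elements are those over $0$, and $g,h$ commute exactly when $\bar g,\bar h$ are
linearly dependent. For $S=g_1\bdot\ldots\bdot g_n$ put $t(S)=\sum t(g_i)$. Then
\begin{equation}\label{eq:product}
g_1\cdots g_n=\Bigl(\sum_i\bar g_i,\ \ t(S)+\sum_{i<j}\det(\bar g_i,\bar g_j)\Bigr).
\end{equation}

Call $S$ \emph{balanced} if $\sum\bar g_i=0$. Product-one sequences are balanced,
and removing a balanced subsequence from a balanced sequence leaves a balanced
sequence. A balanced sequence is \emph{commuting} if its terms commute pairwise.
Otherwise it has at least three non-central terms; we call it a \emph{triangle}
if it has exactly three, and \emph{rich} if it has more. The non-central terms of
a triangle lie over three pairwise independent vectors $e$, $f$, $-e-f$.

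The next lemma is a form of \cite[Lemma~5.2]{CDS}; see \cite{V1} for a version
for all odd primes.

\begin{lemma}\label{lem:types}
A commuting balanced sequence $S$ is product-one if and only if $t(S)=0$. A
triangle $S$ is product-one if and only if $t(S)\ne0$. Every rich sequence is
product-one.
\end{lemma}

\begin{proof}
For a commuting sequence, the determinants in \eqref{eq:product} vanish. For a
triangle ordered as $e,f,-e-f$ they add up to $\det(e,f)=\pm1$, and exchanging
$e$ and $f$ changes the sign.

In a rich sequence, choose non-commuting terms $x,y$ and two further non-central
terms $u,w$. If one of these, say $u$, does not commute with $xy$, begin the
product with $xyu$, $yxu$, $uxy$ or $uyx$. Otherwise $\bar u$ and $\bar w$ are
non-zero multiples of $\bar x+\bar y$, so neither $x,u$ nor $y,w$ commute; begin
with $xu$ or $ux$, followed by $yw$ or $wy$. Keep the other terms in a fixed
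order. In either case the last coordinate in \eqref{eq:product} takes the values
$r\pm1\pm1$ for some $r$, and these cover $\F_3$.
\end{proof}

\subsection{The small Davenport constant}

The following bound was found by machine in \cite{CDS} and proved in
\cite{GS,V1,V2}. The idea of weighting pairs of terms so that each triangle has
total weight one is due to Volkmann \cite{V2}.

\begin{lemma}\label{lem:seven}
Any seven terms from $H_{27}$ contain a non-empty product-one subsequence.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_4$ be the one-dimensional subspaces of $\F_3^2$. For a
subsequence $U$, let $n_j(U)$ count modulo $3$ its terms over
$L_j\setminus\{0\}$, and let $(\xi(U),\eta(U))$ be the sum of $\bar g$ over its
terms $g$. The function $q=n_1n_2+n_3n_4$ equals $0$ on commuting sequences, where
at most one $n_j$ is non-zero. It equals $1$ on triangles, where three of the
$n_j$ are $1$ and the fourth is $0$. By Lemma~\ref{lem:types}, the polynomial
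\[
P=(1-\xi^2)(1-\eta^2)(1-q-t^2)
\]
can therefore be non-zero only on product-one subsequences. It has degree at most
$6$ and $P(\emptyset)=1$, so Lemma~\ref{lem:poly} applies.
\end{proof}

\subsection{The large Davenport constant}

Reserving terms so that a complement becomes product-one is a device from
\cite{Gr,CDS}. Here only two terms are reserved, and the way in which this can
fail determines the support. The exchange of $x$ and $x'$ at the end of the proof
is taken from the last step of \cite[Proposition~5.3]{CDS}.

\begin{proposition}\label{prop:eight}
$\mathsf D(H_{27})\le8$.
\end{proposition}

\begin{proof}
Suppose $T$ is an atom with $|T|\ge9$. By Lemma~\ref{lem:types},
\begin{equation}\label{eq:norich}
\text{no non-empty product-one subsequence of $T$ has a rich complement.}
\end{equation}
The sequence $T$ is not commuting, since Lemma~\ref{lem:seven} would then split
it. It has at most two central terms: any three contain a non-empty subsequence
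with product $1$, which can be deleted from any ordering of $T$ without changing
the product. Let $E$ be the set of non-zero vectors over which $T$ has a term. We
claim that
\begin{equation}\label{eq:closed}
e,f\in E\text{ independent}\quad\Longrightarrow\quad -e-f\in E.
\end{equation}
Set aside a term over $e$ and a term over $f$. By Lemma~\ref{lem:seven}, the other
terms contain a non-empty product-one subsequence. Its complement in $T$ is
balanced and not commuting, so by \eqref{eq:norich} it is a triangle. This
triangle has a term over $-e-f$, which proves \eqref{eq:closed}.

Fix independent $e,f\in E$, and let $\lambda$ be the linear form with
$\lambda(e)=\lambda(f)=1$. Then $E$ contains the affine line
$\ell=\{e,f,-e-f\}=\lambda^{-1}(1)$. Suppose $v\in E\setminus\ell$, and apply
\eqref{eq:closed} to $v$ and the points of $\ell$ independent of it. If
$\lambda(v)=0$, there are three such points, and we obtain all three vectors with
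$\lambda=-1$. If $\lambda(v)=-1$, there are two, and we obtain both non-zero
vectors with $\lambda=0$. Each alternative leads to the other, so
$E=\F_3^2\setminus\{0\}$. Now four terms over $\pm e,\pm f$ form a rich sequence,
which is product-one. Its complement has terms over $\pm e\pm f$ and is rich too,
contrary to \eqref{eq:norich}.

Hence $E=\ell$. Applying $\lambda$ to the balance condition shows that the number
of non-central terms is divisible by $3$. It is at least $7$, hence at least $9$.
No non-central $g$ occurs three times, since $g^{[3]}$ is product-one and its
complement would be rich. So at most six terms lie over each point of $\ell$. Some
point carries at least three terms, and among them are $x,x'$ with
$t(x)\ne t(x')$. Choose terms $y,z$ over the other two points. By
Lemma~\ref{lem:types}, one of the triangles $x\bdot y\bdot z$ and
$x'\bdot y\bdot z$ is product-one. Its complement has at least six non-central
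terms, at most five of them over any one point of $\ell$. So the complement is
rich, contrary to \eqref{eq:norich}.
\end{proof}

It remains to supply the lower bounds. The atom below is that of
\cite[Proposition~5.5]{CDS}, and the argument for $\beta(H_{27})\ge9$ is
Cziszter's \cite{Cz}.

\begin{proof}[Proof of Theorem~\ref{thm:heisenberg}]
Let $a=(e,0)$, $b=(f,0)$ and $c=(0,1)$, where $e,f$ is a basis of $\F_3^2$. In a
balanced sequence over $\{a,b,c\}$, the multiplicities of $a$ and $b$ are
divisible by $3$. So $a^{[2]}\bdot b^{[2]}\bdot c^{[2]}$ has no non-empty
product-one subsequence, and $\mathsf d(H_{27})=6$ by Lemma~\ref{lem:seven}.

The sequence $a^{[3]}\bdot b^{[3]}\bdot c^{[2]}$ is rich, hence product-one.
Suppose it is split into two product-one sequences. A part containing $c$ has
$t\ne0$, so it is not commuting and contains $a^{[3]}\bdot b^{[3]}$. The other
part then consists of at most one copy of $c$, and so is empty. We have found an
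atom of length $8$, and $\mathsf D(H_{27})=8$ by Proposition~\ref{prop:eight}.

Finally, let $H_{27}$ act on $\F[x,y,z]$ as the group generated by the cyclic
shift of the variables and the diagonal matrices of determinant one whose diagonal
entries are cube roots of unity. The invariants are spanned by the cyclic sums of
the monomials $x^iy^jz^k$ with $i\equiv j\equiv k\pmod3$. In degree less than
$0+3+6$, two of the exponents coincide, so the cyclic sum is a symmetric
polynomial. The invariant $x^6y^3+y^6z^3+z^6x^3$ is not symmetric, hence it is
indecomposable, and $\beta(H_{27})\ge9$.
\end{proof}

\end{document}
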